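\documentclass[10pt]{article}
\usepackage{amssymb,amsfonts,amsmath,amsthm,thmtools,enumitem}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\declaretheorem[name=Definition,style=definition,qed=$\dashv$,numberwithin=section]{dfn}
\declaretheorem[name=Theorem,style=plain,sibling=dfn]{tm}
\declaretheorem[name=Lemma,style=plain,sibling=dfn]{lem}
\declaretheorem[name=Corollary,style=plain,sibling=dfn]{cor}
\declaretheorem[name=Remark,style=definition,sibling=dfn]{rem}
\declaretheorem[name=Claim,style=plain]{clm}

\newcommand{\om}{\omega}
\newcommand{\sub}{\subseteq}
\newcommand{\cut}{\setminus}
\newcommand{\rest}{\mathord{\upharpoonright}}
\newcommand{\elem}{\preccurlyeq}
\newcommand{\conc}{{}^\frown}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\rg}{\mathrm{rg}}
\newcommand{\ot}{\mathrm{ot}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\cof}{\mathrm{cof}}
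\newcommand{\pow}{\mathcal{P}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\GCH}{\mathsf{GCH}}
\newcommand{\Cond}{\mathsf{Cond}}

\begin{document}
\title{The reach of the Axiom of Condensation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that Woodin's \emph{Axiom of Condensation} does not imply strong condensation for $H(\om_2)$, answering a question of Woodin. It does not even imply $\diamondsuit^*_{\om_1}$, and from optimal hypotheses it is consistent with the absence of Kurepa trees and with Chang's Conjecture. At higher cardinals the axiom turns out to be very restrictive. It implies that no proper inner model contains all $\om_1$-sequences of ordinals, and that $\diamondsuit^+_{\kappa^+}$ holds whenever $\cof(\kappa)>\om_1$. If $0^\#$ does not exist, it implies that $V=L[B]$ for some $B\sub\om_2$, and hence that $\square_\kappa$ holds for all $\kappa\geq\om_2$.
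\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

G\"odel's condensation lemma lies behind most of what is known about $L$, and its analogues play the same role for larger canonical models. In order to find out how much follows from condensation alone, Woodin isolated two axioms which make no reference to constructibility; see \cite[\S8.1]{woodin} and \cite{law}. The \emph{Axiom of Condensation}, or $\Cond$, says that every structure can be given Skolem functions for which all hulls, including those found in generic extensions, collapse to elements of $V$. \emph{Strong condensation} for $H(\kappa)$ says that $H(\kappa)$ has an enumeration for which all hulls collapse to initial segments. (Definitions \ref{dfn:cond} and \ref{dfn:strong} give the details.) The second property provides a hierarchy like that of $L$, whereas the first mentions no hierarchy.

Woodin proved that $\Cond$ implies $\GCH$ and rules out measurable cardinals and precipitous ideals. Law proved that it implies $\diamondsuit_\kappa(S)$ for all stationary subsets $S$ of all regular uncountable $\kappa$. These results are in \cite{law}. Woodin asked whether $\Cond$ implies strong condensation for $H(\om_2)$; see \cite[\S8.1 and Chapter 11]{woodin}. A positive answer would improve Law's theorem at $\om_1$ from $\diamondsuit$ to $\diamondsuit^*$.

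We will prove in Theorem \ref{tm:main} that the answer is negative. If $\ZFC$ is consistent, then so is $\ZFC+\Cond+\neg\diamondsuit^*_{\om_1}$. Moreover, $\Cond$ can hold together with the absence of Kurepa trees, and together with Chang's Conjecture, at no cost in consistency strength.

We will also prove that the question has a positive answer once countable hulls are set aside. By Theorem \ref{tm:generation}, there is a definable operator $\K$ which condenses under hulls closed under $\om_1$-sequences, and which produces every set that has condensation. So $\Cond$ does yield a hierarchy. It follows that $\Cond$ implies $\diamondsuit^+_{\kappa^+}$ whenever $\cof(\kappa)>\om_1$. If $0^\#$ does not exist, it follows that $V=L[B]$ for some $B\sub\om_2$, so that all of Jensen's fine structure is available above $\om_2$.

Our language of operators comes from the theory of operator mice of Schlutzenberg and Trang \cite{ST}. They build models from an abstract operator in place of Jensen's $\mathcal{J}$. They require hulls of its values, generic hulls included, to be controlled by the same operator (see \cite[\S3.2]{ST}), and they recover the theory of the model from requirements of this kind. We relate operators and condensation in both directions. In \S\ref{sec:operator} we start with generic condensation and extract an operator from it. In \S\ref{sec:forcing} we force an operator on countable ordinals, together with a structure whose generic hulls it controls. Our operators are coarser objects than those of \cite{ST}, and no theorem of that paper is needed in the proofs.

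The closest earlier constructions are the following. Wu \cite{wu} obtained strong condensation for $H(\om_2)$ by set forcing, and showed that strong condensation for all $H(\kappa)$ is consistent with $\neg\square_{\om_1}$. Friedman and Holy \cite{FH} forced the weaker principle of Local Club Condensation. Holy, Welch and Wu \cite{HWW} showed that this principle at $\kappa^+$ is consistent with $\neg\square_\kappa$ for regular uncountable $\kappa$, and with Chang's Conjecture at $\kappa^+$ for regular $\kappa\geq\om_2$. From these papers we take the device of adding, for each ordinal, a club on which its hulls collapse as prescribed. But there the hulls all collapse into one hierarchy. Ours may collapse in $\om_1$ incompatible ways. The choice between these is made at a single point, and this is what prevents a generic hull from collapsing to something new. In the other direction, Corollary \ref{cor:square} shows that, unless $0^\#$ exists, Wu's theorem on $\square_{\om_1}$ has no analogue at any larger cardinal.

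Several classical arguments are adapted along the way. The derivative in \S\ref{sec:searches} is that of Mansfield's perfect set theorem \cite{mansfield}. The splitting argument of \S\ref{sec:splitting} descends from Silver's work on Kurepa trees \cite{silver}, and from the related arguments of Devlin for $\diamondsuit^*$ and Solovay for $\square_{\om_1}$. The use of indiscernibles in \S\ref{sec:chang} follows Silver and Baumgartner \cite{baum_clubs}.

Some questions are left open. We do not know whether $\Cond$ implies $\diamondsuit^*_{\om_2}$ or $\square_{\om_2}$ outright. Woodin also asked whether an inner model $N$ of strong condensation for which covering fails must be contained in $L[x]$ for a real $x$. We prove this only when $0^\#\notin N$ (Corollary \ref{cor:covering}).

Sections \ref{sec:operator} and \ref{sec:forcing} can be read independently of one another.

\subsection{Conventions and notation}

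Our background theory is $\ZFC$, and $\ZF^-$ is $\ZF$ without Power Set. We write $\ot(X)$ for the ordertype of $X$. Finite tuples of ordinals are coded as ordinals by G\"odel pairing when convenient. The letter $\chi$ always denotes a sufficiently large regular cardinal.

\begin{dfn}\label{dfn:cond}
Let $\lambda$ be an infinite ordinal and $A\sub\lambda$. For $X\sub\lambda$ with increasing enumeration $\pi$, let $A_X=\pi^{-1}[A]$. A function $h:\lambda^{<\om}\to\lambda$ \textbf{witnesses condensation} for $A$ iff, in every set-generic extension, $A_X\in V$ for all $X\sub\lambda$ closed under $h$. If there is such an $h$ then $A$ \textbf{has condensation}. The axiom $\Cond$ asserts this of all such $\lambda$ and $A$.
\end{dfn}

The formulation in \cite{law}, for relational structures (in countable languages), is equivalent by coding. Countably many functions $\tau_n:\lambda^{<\om}\to\lambda$ may be used in place of $h$. For if $h(\emptyset)=0$, $h(\langle n\rangle)=n+1$ and $h(\langle n,0\rangle\conc u)=\tau_n(u)$ for $n<\om$, then sets closed under $h$ are closed under every $\tau_n$.

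\begin{dfn}\label{dfn:strong}
Let $\kappa$ be an uncountable cardinal. A bijection $F:\kappa\to H(\kappa)$ \textbf{witnesses strong condensation} for $H(\kappa)$ iff every $X\elem(H(\kappa),{\in},F)$ has transitive collapse $(F[\beta],{\in},F\rest\beta)$, where $\beta=\ot(X\cap\kappa)$.
\end{dfn}

A $\diamondsuit^*_{\kappa^+}$-sequence is a sequence $\langle\A_\delta\rangle_{\delta<\kappa^+}$, with $\A_\delta\sub\pow(\delta)$ and $|\A_\delta|\leq\kappa$, such that for each $A\sub\kappa^+$ there is a club $C$ with $A\cap\delta\in\A_\delta$ for all $\delta\in C$. For $\diamondsuit^+_{\kappa^+}$ we also demand $C\cap\delta\in\A_\delta$. Chang's Conjecture says that for each $f:\om_2^{<\om}\to\om_2$ there is $X\sub\om_2$ closed under $f$, with $|X|=\om_1$ and $X\cap\om_1$ countable.

We quote the following results.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F:gch} (Woodin; see \cite[\S1]{law}.) $\Cond$ implies $\GCH$.
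\item\label{F:cov} (Jensen's covering lemma \cite{DJ}, in its usual relativized form.) Suppose $B\sub\mu$ and $B^\#$ does not exist. Then every set of ordinals $y$ is contained in a set in $L[B]$ of size at most $|y|+|\mu|+\om_1$.
\item\label{F:square} (Jensen; see \cite{jensen}, \cite{devlin}.) Suppose $V=L[B]$ and $\kappa$ is an infinite cardinal. If $B\sub\kappa$ then $\square_\kappa$ holds. If $B\sub\kappa^+$ then $\diamondsuit^+_{\kappa^+}$ holds.
\item\label{F:lower} (Solovay, Jensen, Donder; see \cite{devlin}, \cite{DJK}.) If there is no Kurepa tree then $\om_2$ is inaccessible in $L$. If $\square_{\om_1}$ fails then $\om_2$ is Mahlo in $L$. If Chang's Conjecture holds then some inner model has an $\om_1$-Erd\H{o}s cardinal.
\end{enumerate}

\section{The operator determined by condensation}\label{sec:operator}

In this section we pass from sets with condensation to the operator $\K$ in two steps. First we replace the quantifier over generic extensions in Definition \ref{dfn:cond} with a system of ordinal ranks, which we call a \emph{certificate}. Being a certificate is a local property, preserved by restrictions and by unions of chains. We then show that a certified set can be recovered from a single restriction of its certificate to a countable set. Both steps use the same derivative.

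\subsection{Searches}\label{sec:searches}

\begin{dfn}\label{dfn:search}
A \textbf{search} consists of:
\begin{enumerate}[label=--]
\item a set $Q$, partially ordered by a reflexive relation of \emph{extension},
\item a nonempty family of subsets of $Q$, called \emph{requirements}, and
\item for each $q\in Q$, a partial function $v_q$ from $\Ord$ to $2$, with $v_q\sub v_r$ whenever $r$ extends $q$.
\end{enumerate}
We say that $q,r$ \textbf{disagree} iff $v_q\cup v_r$ is not a function.

Let $Q_0=Q$, take intersections at limits, and let $Q_{i+1}$ be the set of $q\in Q_i$ such that:
\begin{enumerate}[label=(\alph*)]
\item\label{item:meet} for each requirement $E$, $q$ has an extension in $Q_i\cap E$, and
\item\label{item:split} $q$ has two extensions in $Q_i$ which disagree.
\end{enumerate}
The eventual value of $Q_i$ is the \textbf{kernel}. If the kernel is empty, then $\rk(q)$ denotes the $i$ such that $q\in Q_i\cut Q_{i+1}$.
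\end{dfn}

\begin{lem}\label{lem:kernel}
Let $N\elem H(\chi)$ be countable, and let $Q\in N$ be a search with nonempty kernel. Let $x\in 2^\om$ be Cohen generic over $V$. Then in $V[x]$ there is a sequence $\langle q_n\rangle_{n<\om}$ from $Q\cap N$, each term extending the previous one, which meets every requirement in $N$, and such that $\bigcup_n v_{q_n}\notin V$.
\end{lem}
\begin{proof}
In $V$, list the requirements in $N$ as $\langle E_n\rangle_{n<\om}$. Choose members $q_\sigma\in N$ of the kernel, for $\sigma\in2^{<\om}$, so that $q_{\sigma\conc0}$ and $q_{\sigma\conc1}$ extend $q_\sigma$, disagree, and lie in $E_{|\sigma|}$. This can be done by applying \ref{item:split} and then \ref{item:meet}, using elementarity. Let $q_n=q_{x\rest n}$ and $v=\bigcup_nv_{q_n}$. Then $x(n)$ is the unique $k$ such that $v_{q_{(x\rest n)\conc k}}\sub v$. So $v\notin V$.
\end{proof}

\subsection{Certificates}

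\begin{dfn}\label{dfn:cert}
Let $a$ be a set of ordinals and $0<\beta<\om_1$. A \textbf{$\beta$-node} in $a$ is an order preserving map from a finite subset of $\beta$ into $a$. Given $h:a^{<\om}\to a$ and $u\in\beta^{<\om}$, a $\beta$-node $t$ \textbf{closes at $u$} iff $\rg(u)\sub\dom(t)$ and $h(t\circ u)\in\rg(t)$.

A \textbf{certificate} is a tuple $c=(a,A,h,R,\ell)$ with the following properties.
\begin{enumerate}
\item $a$ is a set of ordinals, $A\sub a$ and $h:a^{<\om}\to a$.
\item $R$ and $\ell$ are defined on all pairs $(\beta,s)$ where $0<\beta<\om_1$ and $s$ is a $\beta$-node in $a$. Each $R(\beta,s)$ is an ordinal. Each $\ell(\beta,s)$ is either $(0,u)$ with $u\in\beta^{<\om}$, or $(1,z)$ with $z\sub\beta$.
\item\label{item:cert} Suppose that $s\sub t$ are $\beta$-nodes and $R(\beta,s)\leq R(\beta,t)$. Then:
\begin{enumerate}[label=--]
\item if $\ell(\beta,s)=(0,u)$ then $t$ does not close at $u$, and
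\item if $\ell(\beta,s)=(1,z)$ then $t^{-1}[A]=z\cap\dom(t)$.
\end{enumerate}
\end{enumerate}
We write $a^c=a$, etc. We say that $c$ is \textbf{below $\theta$} iff $a\cup\rg(R)\sub\theta$, and \textbf{small} iff $a$ is countable.
\end{dfn}

If $b\sub a^c$ is closed under $h^c$, then restricting everything to $b$ gives a certificate $c\rest b$. We say that $c$ \emph{extends} $c\rest b$. Each instance of clause \ref{item:cert} involves only finitely many points of $a$, so the union of a chain of certificates is a certificate. Note that a small certificate has size $\om_1$, because of the variable $\beta$.

\begin{lem}\label{lem:sound}
Let $(a,A,h,R,\ell)$ be a certificate. Let $0<\beta<\om_1$, and let $\pi:\beta\to a$ be order preserving, with range closed under $h$. Then $\ell(\beta,s)=(1,\pi^{-1}[A])$ for some finite $s\sub\pi$.
\end{lem}
\begin{proof}
Choose a finite $s\sub\pi$ minimizing $R(\beta,s)$. Then clause \ref{item:cert} applies to all finite $t$ with $s\sub t\sub\pi$. For each $u\in\beta^{<\om}$, some such $t$ closes at $u$. So $\ell(\beta,s)$ has the form $(1,z)$, and $z=\pi^{-1}[A]$.
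\end{proof}

\begin{lem}\label{lem:exists}
Suppose that $h$ witnesses condensation for $A\sub\lambda$. Then there is a certificate $(\lambda,A,h,R,\ell)$ below some $\theta$ with $|\theta|=|\lambda|+\om_1$.
\end{lem}
\begin{proof}
Fix $\beta$ with $0<\beta<\om_1$. Let $Q$ be the set of $\beta$-nodes in $\lambda$, ordered by inclusion. Let $v_t:\dom(t)\to2$ be the characteristic function of $t^{-1}[A]$. For each $u\in\beta^{<\om}$, take the set of nodes which close at $u$ as a requirement.

This search has empty kernel. For otherwise, as there are only countably many requirements, Lemma \ref{lem:kernel} gives a chain in a Cohen extension which meets them all. Its union is an order preserving $\pi:\beta\to\lambda$, with range closed under $h$, such that $\pi^{-1}[A]\notin V$. This contradicts the choice of $h$.

For $s\in Q$ let $R(\beta,s)=\rk(s)$, and write $i$ for this ordinal. If \ref{item:meet} of Definition \ref{dfn:search} fails for $s$ at stage $i$, let $\ell(\beta,s)=(0,u)$, where no extension of $s$ in $Q_i$ closes at $u$. Otherwise \ref{item:split} fails, and we let $\ell(\beta,s)=(1,z)$, where
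\[ z=\bigcup\{t^{-1}[A]\mid s\sub t\in Q_i\}. \]
Since $R(\beta,t)\geq i$ iff $t\in Q_i$, clause \ref{item:cert} holds. Finally, $R$ takes at most $|\lambda|+\om_1$ values, all less than $|\lambda|^+$.
\end{proof}

\subsection{The operator $\K$}

\begin{dfn}
For $\om\leq\lambda\leq\theta$, let $Q(\lambda,\theta)$ be the following search. Its elements are the small certificates $c$ below $\theta$ with $a^c\sub\lambda$, ordered by extension. The function $v_c:a^c\to2$ is the characteristic function of $A^c$. The requirements are the sets $\{c\mid\xi\in a^c\}$, for $\xi<\lambda$.
\end{dfn}

This search depends only on the two ordinals, and not on any particular set with condensation.

\begin{lem}\label{lem:empty}
The kernel of $Q(\lambda,\theta)$ is empty.
\end{lem}
\begin{proof}
Suppose not. Take a countable $N\elem H(\chi)$ containing $\lambda$ and $\theta$, and let $\langle c_n\rangle_{n<\om}\in V[x]$ be as in Lemma \ref{lem:kernel}. Each $a^{c_n}$ is a countable element of $N$, hence a subset of $N$. The sequence meets the requirements in $N$, so $\bigcup_na^{c_n}=N\cap\lambda$. As $\om_1^{V[x]}=\om_1$, the union of the $c_n$ is a certificate $(N\cap\lambda,A,h,R,\ell)$ in $V[x]$. We have $A\notin V$.

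Let $\pi:\beta\to N\cap\lambda$ be the increasing enumeration. Then $\pi\in V$ and $\beta<\om_1$, and $\rg(\pi)$ is closed under $h$. By Lemma \ref{lem:sound} applied in $V[x]$, the pair $(1,\pi^{-1}[A])$ is a value of $\ell$. So it is a value of some $\ell^{c_n}$, and therefore belongs to $V$. Thus $A\in V$, a contradiction.
\end{proof}

\begin{dfn}\label{dfn:K}
For $p\in Q(\lambda,\theta)$ let
\[ A(\lambda,\theta,p)=\bigcup\{A^c\mid c\in Q(\lambda,\theta)\text{ extends }p\text{ and }\rk(c)\geq\rk(p)\}. \]
For $\theta\geq\om_1$, let $\K(\theta)$ be the set of all $A(\lambda,\theta',p)$ such that $\om\leq\lambda\leq\theta'\leq\theta$ and $p\in Q(\lambda,\theta')$.
\end{dfn}

Clearly $\K(\theta)$ increases with $\theta$. Part \ref{item:K_cond} of the next lemma is the condensation property of $\K$.

\begin{lem}\label{lem:K}
Let $\theta\geq\om_1$. Then:
\begin{enumerate}
\item\label{item:K_size} $|\K(\theta)|\leq|\theta|^{\om_1}$.
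\item\label{item:K_abs} If $M$ is a transitive model of $\ZF^-$ and ${}^{\om_1}\theta\in M$, then $\K(\theta)=\K(\theta)^M\in M$.
\item\label{item:K_cond} Let $X\elem H(\chi)$ be closed under $\om_1$-sequences, with $\theta\in X$. Let $\pi:M\to X$ be the uncollapse map and $\pi(\bar\theta)=\theta$. Then $\K(\bar\theta)\in M$ and $\pi(\K(\bar\theta))=\K(\theta)$.
\end{enumerate}
\end{lem}
\begin{proof}
A small certificate below $\theta$ is made up of $\om_1$ many ordinals ${<\theta}$ and $\om_1$ many hereditarily countable labels. So it is coded, in an absolute manner, by an element of ${}^{\om_1}\theta$. This gives part \ref{item:K_size}.

It also shows that a model $M$ as in part \ref{item:K_abs} computes each search $Q(\lambda,\theta')$ with $\theta'\leq\theta$ correctly. The recursion in Definition \ref{dfn:search} is absolute. It stabilizes at an ordinal of $M$, by Separation and Replacement in $M$. So $M$ computes the ranks correctly, and part \ref{item:K_abs} follows.

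In part \ref{item:K_cond}, $M$ is closed under $\om_1$-sequences, so $\pi^{-1}({}^{\om_1}\theta)={}^{\om_1}\bar\theta$. Now apply part \ref{item:K_abs} to both $M$ and $H(\chi)$.
\end{proof}

\begin{tm}\label{tm:generation}
If $A\sub\lambda$ has condensation, then $A\in\K(\theta)$ for some $\theta$ with $|\theta|=|\lambda|+\om_1$.
\end{tm}
\begin{proof}
Let $c$ and $\theta$ be given by Lemma \ref{lem:exists}, and let $Q=Q(\lambda,\theta)$. Let $T\sub Q$ be the set of all $c\rest a$, for $a\sub\lambda$ countable and closed under $h^c$. Choose $p\in T$ of least rank, and let $i=\rk(p)$. Then $T\sub Q_i$.

For each $\xi<\lambda$ there is $p_\xi\in T$ extending $p$ with $\xi\in a^{p_\xi}$. So $p$ satisfies \ref{item:meet} of Definition \ref{dfn:search} at stage $i$. Since $p\notin Q_{i+1}$, no two extensions of $p$ in $Q_i$ disagree. In particular, they all agree with each $p_\xi$. So $\xi\in A(\lambda,\theta,p)$ iff $\xi\in A^{p_\xi}$ iff $\xi\in A$.
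\end{proof}

\begin{cor}\label{cor:chang}
Let $W$ be an inner model of $\ZF$ containing all $\om_1$-sequences of ordinals. Then every set with condensation is in $W$. So if $\Cond$ holds then $W=V$.
\end{cor}
\begin{proof}
Combine Theorem \ref{tm:generation} with Lemma \ref{lem:K}(\ref{item:K_abs}). For the last statement, recall that every set is coded by a set of ordinals.
\end{proof}

\subsection{Diamond, square and covering}

We can now argue with $\K$ much as one argues with the $L$-hierarchy.

\begin{tm}\label{tm:diamond}
Assume $\Cond$. Then $\diamondsuit^+_{\kappa^+}$ holds for every cardinal $\kappa$ with $\cof(\kappa)>\om_1$.
\end{tm}
\begin{proof}
By \ref{F:gch}, $\kappa^{\om_1}=\kappa$, and we can list the bounded subsets of $\kappa^+$ as $\vec b=\langle b_\xi\rangle_{\xi<\kappa^+}$. For $\delta\in[\kappa,\kappa^+)$, use Theorem \ref{tm:generation} to choose $f(\delta)<\kappa^+$ such that $\K(f(\delta))$ contains a subset of $\kappa$ coding a wellorder of type $\delta$. Let $\A_\delta$ be the closure under countable intersections of
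\[ \big(\K(f(\delta))\cap\pow(\delta)\big)\ \cup\ \Big\{\delta\cap\bigcup_{\xi\in w}b_\xi\ \Big|\ w\sub\delta\text{ and }|w|\leq\om_1\Big\}. \]
Then $|\A_\delta|\leq\kappa$, by Lemma \ref{lem:K}(\ref{item:K_size}). For $\delta<\kappa$ let $\A_\delta=\emptyset$.

We first check that this is a $\diamondsuit^*_{\kappa^+}$-sequence. Let $A\sub\kappa^+$, and fix $\theta$ with $A\in\K(\theta)$. Let $\langle X_i\rangle_{i<\kappa^+}$ be a continuous increasing chain of elementary substructures of $H(\chi)$ of size $\kappa$, with $\kappa\cup\{\kappa,A,\theta,\vec b\}\sub X_0$, $i\in X_{i+1}$ and ${}^{\om_1}X_i\sub X_{i+1}$. There are club many limit ordinals $\delta$ such that $X_\delta\cap\kappa^+=\delta$. Fix one.

If $\cof(\delta)\leq\om_1$ then $A\cap\delta\in\A_\delta$, because each $A\cap\eta$ with $\eta<\delta$ is $b_\xi$ for some $\xi<\delta$. Otherwise $X_\delta$ is closed under $\om_1$-sequences. Let $\pi:M\to X_\delta$ be the uncollapse map and $\pi(\bar\theta)=\theta$. Then $\pi(A\cap\delta)=A$, so by Lemma \ref{lem:K}(\ref{item:K_cond}),
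\[ A\cap\delta\in\K(\bar\theta)\in M. \]
Since $\delta=\kappa^{+M}$, we cannot have $\K(f(\delta))\sub M$. So $\bar\theta<f(\delta)$, and again $A\cap\delta\in\A_\delta$.

The passage to $\diamondsuit^+$ is a standard one. Given $A$, let $C_0$ be a club on which $A$ is guessed, and let $C_{n+1}$ be a club on which $C_n$ is guessed. Let $C=\bigcap_nC_n$. For $\delta\in C$, the set $C\cap\delta$ is a countable intersection of members of $\A_\delta$, so it is in $\A_\delta$.
\end{proof}

\begin{cor}\label{cor:square}
Assume that $\Cond$ holds and $0^\#$ does not exist. Then $V=L[B]$ for some $B\sub\om_2$. Hence $\square_\kappa$ holds for all $\kappa\geq\om_2$, and $\diamondsuit^+_{\kappa^+}$ holds for all $\kappa\geq\om_1$.
\end{cor}
\begin{proof}
By \ref{F:gch}, there is $B\sub\om_2$ with $H(\om_2)\sub L[B]$. Let $s:\om_1\to\Ord$. By \ref{F:cov}, $\rg(s)$ is contained in some $y\in L$ of size $\om_1$. Let $\pi\in L$ be the increasing enumeration of $y$. Then $\pi^{-1}\circ s\in H(\om_2)$, so $s\in L[B]$. So $V=L[B]$ by Corollary \ref{cor:chang}. The rest is \ref{F:square}.
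\end{proof}

For the applications to strong condensation we need an observation of Woodin's. The argument is of the same kind as that used for coarse condensation in \cite[\S3.2]{ST}.

\begin{lem}[Woodin]\label{lem:persist}
Let $N$ be an inner model of $\ZFC$ in which $F$ witnesses strong condensation for $H=H(\mu)^N$. Then the conclusion of Definition \ref{dfn:strong} holds for every $X\elem(H,{\in},F)$, whether or not $X\in N$.
\end{lem}
\begin{proof}
The existence of a counterexample is $\Sigma^1_1$ in any real coding $(H,{\in},F)$. So if there is one, then $\mathrm{Col}(\om,\mu)$ forces over $N$ that there is one. Work in $N$. Let $\pi:M\to H(\chi)$ be elementary, with $M$ countable and transitive and $\pi(\bar H,\bar F)=(H,F)$. Then $\bar F$ is an initial segment of $F$. A generic extension of $M$ contains a counterexample $\bar X$ for $(\bar H,\bar F)$. Then $\pi[\bar X]$ is a counterexample for $(H,F)$ which lies in $N$, a contradiction.
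\end{proof}

\begin{rem}
By the lemma, strong condensation for $H(\mu)$ implies that every bounded subset of $\mu$ has condensation. So by Corollary \ref{cor:chang}, if a forcing adds a subset of $\om_2$ but no $\om_1$-sequence of ordinals, then strong condensation for $H(\om_3)$ fails in the extension. Thus the construction of \cite{wu} cannot simply be repeated one cardinal higher.
\end{rem}

\begin{cor}\label{cor:covering}
Let $N$ be an inner model of $\ZFC$ which satisfies ``$0^\#$ does not exist, and strong condensation holds for every $H(\mu)$''. Suppose that some uncountable set of ordinals is not contained in any set in $N$ of the same cardinality. Then $N\sub L[x]$ for some real $x$.
\end{cor}
\begin{proof}
By Lemma \ref{lem:persist}, $N$ satisfies $\Cond$. So $N=L[B]$ for some $B\sub\om_2^N$. Covering fails for $L$, so $0^\#$ exists and $\aleph_\om^V$ is regular in $L$. By \ref{F:cov} applied in $N$, it is also regular in $N$. By \ref{F:cov} applied in $V$, therefore, $B^\#$ exists.

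Let $Y$ be the Skolem hull in $(L[B],{\in},B)$ of the Silver indiscernibles for $L[B]$. By remarkability, $Y$ has only countably many ordinals below the least indiscernible. So $Y$ collapses to $L[\bar B]$ for some bounded $\bar B\sub\om_1$.

Let $\mu$ be any sufficiently large cardinal. Then $\mu\in Y$ and $\ot(Y\cap\mu)=\mu$, and $Y$ contains some $F$ witnessing strong condensation for $H(\mu)^N$ in $N$. By Lemma \ref{lem:persist}, $Y\cap H(\mu)^N$ collapses to $F[\mu]=H(\mu)^N$. So $N\sub L[\bar B]$, and any real coding $\bar B$ is as required.
\end{proof}

\section{Generic operators and branching condensation}\label{sec:forcing}

We now turn to $\om_1$, where the argument for Theorem \ref{tm:diamond} is unavailable. We will add a structure on $\om_2$ together with an operator $\alpha\mapsto D_\alpha$ on $\om_1$. The value $D_\alpha$ lists the permitted collapses of those hulls which meet $\om_1$ in $\alpha$. It has to be large enough to defeat $\diamondsuit^*$, and yet gain no new members in generic extensions.

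Throughout the section, $\kappa$ is a regular uncountable cardinal such that $\kappa^{<\kappa}=\kappa$ and $|\delta|^{\om_1}<\kappa$ for all $\delta<\kappa$. For example, $\kappa$ may be inaccessible, or it may be $\om_3$ under $\GCH$. Fix $Z\sub\kappa$ with $H(\kappa)=L_\kappa[Z]$.

\subsection{Patterns and fans}

\begin{dfn}
Let $\alpha<\om_1$. An \textbf{$\alpha$-pattern} of \textbf{length} $\lambda$ is a tuple
\[ t=(\lambda,\rho,\langle C_\eta\rangle_{\eta<\lambda},z), \]
where $\lambda$ is an ordinal, $\rho:[\lambda]^2\to\alpha+1$, each $C_\eta\sub\alpha$, and $z\sub\lambda$. For $\mu\leq\lambda$, the \textbf{restriction} $t\rest\mu$ is defined in the obvious way.

An \textbf{$\alpha$-fan} is a set $D$ of at most $\om_1$ many $\alpha$-patterns, each of length at most $\om_1$, such that for some $\sigma<\om_1$:
\begin{enumerate}[label=--]
\item all members of $D$ have length ${>\sigma}$ and have the same restriction to $\sigma$, and
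\item distinct members of $D$ have distinct restrictions to $\sigma+1$.
\end{enumerate}
A pattern \textbf{follows} $D$ iff it is a restriction of a member of $D$.
\end{dfn}

So $\emptyset$ is a fan, as is $\{t\}$ whenever $t$ has length in $[1,\om_1]$.

\begin{lem}\label{lem:fan}
Let $D$ be an $\alpha$-fan. In any outer model, if $t$ is an $\alpha$-pattern of limit length and every proper restriction of $t$ follows $D$, then $t$ follows $D$.
\end{lem}
\begin{proof}
Let $\sigma$ witness that $D$ is a fan. If $t$ has length ${\leq\sigma}$, then it is a restriction of every member of $D$, and $D\neq\emptyset$. Otherwise there is a unique $d\in D$ with $d\rest(\sigma+1)=t\rest(\sigma+1)$. Then every proper restriction of $t$ is a restriction of $d$, and hence so is $t$.
\end{proof}

\subsection{The forcing}

We write $\rho(\eta,\xi)$ for $\rho(\{\eta,\xi\})$ when $\eta<\xi$. Suppose that $a\sub\kappa$, $\rho:[a]^2\to\om_1$, and $C_\xi\sub\om_1$ for $\xi\in a$. For $\xi\in a$ and $\alpha<\om_1$ let
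\[ x_{\xi\alpha}=\{\eta\in a\cap\xi\mid\rho(\eta,\xi)<\alpha\}. \]
For $x\sub a$, let $\tp_\alpha(x)$ be the $\alpha$-pattern obtained from
\[ \big(x,\ \min(\rho,\alpha)\rest[x]^2,\ \langle C_\eta\cap\alpha\rangle_{\eta\in x},\ Z\cap x\big) \]
by replacing $x$ with its ordertype.

\begin{dfn}\label{dfn:P}
A condition in $\PP$ is a tuple $p=(\gamma,a,\rho,\vec C,\vec D)$ such that:
\begin{enumerate}
\item $\gamma<\om_1$, $a\sub\kappa$ is countable, and $\rho:[a]^2\to\om_1$.
\item $\vec C=\langle C_\xi\rangle_{\xi\in a}$, and each $C_\xi$ is a closed subset of $\gamma+1$.
\item $\vec D=\langle D_\alpha\rangle_{\alpha\leq\gamma}$, and each $D_\alpha$ is an $\alpha$-fan.
\item\label{item:follow} If $\xi\in a$ and $\alpha\in C_\xi$, then $\tp_\alpha(x_{\xi\alpha})$ follows $D_\alpha$.
\end{enumerate}
We write $\gamma^p=\gamma$, etc. We set $q\leq p$ iff $\gamma^p\leq\gamma^q$, $a^p\sub a^q$, $\rho^p\sub\rho^q$, $\vec D^p\sub\vec D^q$, and for all $\xi\in a^p$:
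\begin{enumerate}[label=--]
\item $C^q_\xi\cap(\gamma^p+1)=C^p_\xi$, and
\item $\rho^q(\eta,\xi)\geq\gamma^p$ for all $\eta\in(a^q\cap\xi)\cut a^p$.
\end{enumerate}
For $\delta\leq\kappa$ let $\PP_\delta=\{p\in\PP\mid a^p\sub\delta\}$. Let $p\rest\delta\in\PP_\delta$ be the result of restricting $a^p,\rho^p,\vec C^p$ to $\delta$, keeping $\gamma^p$ and $\vec D^p$.
\end{dfn}

If $q\leq p$, $\xi\in a^p$ and $\alpha\leq\gamma^p$, then $p$ and $q$ compute the same $x_{\xi\alpha}$ and the same $\tp_\alpha(x_{\xi\alpha})$. This only uses the clauses defining $\leq$, so in checking that a proposed extension is a condition, the old instances of clause \ref{item:follow} are automatic. Note also that $p\leq p\rest\delta$, that $q\leq p$ implies $q\rest\delta\leq p\rest\delta$, and that $\PP\sub H(\kappa)$.

\begin{lem}\label{lem:dense}
Let $p\in\PP$, let $b\sub\kappa$ be countable and nonempty, and let $\beta<\om_1$. Then there is $q\leq p$ with $a^q=a^p\cup b$, $\gamma^q>\beta$, and $\gamma^q\in C^q_\xi$ for all $\xi\in a^q$.
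\end{lem}
\begin{proof}
Let $a=a^p\cup b$. Give each new pair the $\rho$-value $\gamma^p$, and put $C_\xi=\emptyset$ for each new $\xi$. Choose a countable $\gamma$ above $\beta$, $\gamma^p$ and all values of $\rho$. Add $\gamma$ to every $C_\xi$. Put $D_\alpha=\emptyset$ for $\gamma^p<\alpha<\gamma$, and $D_\gamma=\{\tp_\gamma(a)\}$. The new instances of clause \ref{item:follow} hold because $x_{\xi\gamma}=a\cap\xi$.
\end{proof}

\begin{lem}[Amalgamation]\label{lem:amalg}
Let $p\in\PP$, $r\in\PP_\delta$, $r\leq p\rest\delta$ and $\gamma^r\leq\nu<\om_1$. Then there is $s\leq p$ such that $s\rest\delta=r$, $a^s=a^r\cup a^p$, and $\rho^s(\eta,\xi)=\nu$ for all $\eta\in a^r\cut a^p$ and $\xi\in a^p\cut\delta$.
\end{lem}
\begin{proof}
Let $C^s_\xi=C^p_\xi$ for $\xi\in a^p\cut\delta$, and let $\rho^p\sub\rho^s$. The statement of the lemma determines the rest of $s$. The clauses defining $s\leq p$ hold because $r\leq p\rest\delta$ and $\nu\geq\gamma^p$. Each instance of clause \ref{item:follow} is inherited from $r$ if $\xi<\delta$, and from $p$ if $\xi\geq\delta$.
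\end{proof}

So $\PP_\delta$ is a complete suborder of $\PP$. For $G$ generic for $\PP$, we write $G_\delta=G\cap\PP_\delta$.

\begin{lem}\label{lem:cc}
If $\delta=\kappa$, or $\delta<\kappa$ is inaccessible, then $\PP_\delta$ has the $\delta$-chain condition.
\end{lem}
\begin{proof}
Let $\langle p_\varepsilon\rangle_{\varepsilon<\delta}$ be given. If $\cof(\varepsilon)=\om_1$ then $p_\varepsilon\rest\varepsilon\in\PP_\eta$ for some $\eta<\varepsilon$. We have $|\PP_\eta|<\delta$ for $\eta<\delta$. So by Fodor's lemma, $p_\varepsilon\rest\varepsilon$ is constant on a stationary set. Take $\varepsilon<\varepsilon'$ in this set with $p_\varepsilon\in\PP_{\varepsilon'}$. Then $p_\varepsilon\leq p_\varepsilon\rest\varepsilon=p_{\varepsilon'}\rest\varepsilon'$, so $p_\varepsilon$ and $p_{\varepsilon'}$ are compatible by Lemma \ref{lem:amalg}.
\end{proof}

\begin{dfn}
A \textbf{suitable model} is a countable $N\elem H(\chi)$ with $\kappa,Z,\PP\in N$. An \textbf{$N$-generic filter} is a filter on $\PP\cap N$ meeting every dense set in $N$; likewise for $\PP_\delta$, when $\delta\in N$.

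Let $g$ be an $N$-generic filter and $\alpha=N\cap\om_1$. By Lemma \ref{lem:dense}, taking unions over $g$ gives $\rho^g:[N\cap\kappa]^2\to\alpha$, clubs $C^g_\xi\sub\alpha$ for $\xi\in N\cap\kappa$, and a sequence $\vec D^g$ of length $\alpha$. Let $t_g=\tp_\alpha(N\cap\kappa)$, computed from these. Given an $\alpha$-fan $D$ which $t_g$ follows, let
\[ q(g,D)=\big(\alpha,\ N\cap\kappa,\ \rho^g,\ \langle C^g_\xi\cup\{\alpha\}\rangle_{\xi\in N\cap\kappa},\ \vec D^g\conc\langle D\rangle\big).\qedhere \]
\end{dfn}

\begin{lem}\label{lem:master}
The tuple $q(g,D)$ is a condition, and it lies below every member of $g$. In particular, it is $(N,\PP)$-generic in the sense of proper forcing.
\end{lem}
\begin{proof}
Since $g$ is a filter, the clauses defining $q(g,D)\leq p$ hold for each $p\in g$. So the instances of clause \ref{item:follow} at ordinals below $\alpha$ are inherited from members of $g$. At $\alpha$ itself we have $x_{\xi\alpha}=N\cap\xi$, whose pattern is a restriction of $t_g$.
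\end{proof}

We may always take $D=\{t_g\}$. So $\PP$ adds no countable sequences of ordinals, and preserves $\om_1$.

\begin{lem}\label{lem:lift}
Let $N$ be suitable, $\delta\in N\cap\kappa$, and $g_0$ an $N$-generic filter for $\PP_\delta$. Let $Q=\{s\in\PP\cap N\mid s\rest\delta\in g_0\}$. Then:
\begin{enumerate}
\item\label{item:lift_dense} If $s\in Q$ and $E\in N$ is dense in $\PP$, then $s$ has an extension in $Q\cap E$.
\item\label{item:lift_filter} A descending sequence in $Q$ which meets all such $E$ generates an $N$-generic filter $g$ with $g\cap\PP_\delta=g_0$.
\end{enumerate}
\end{lem}
\begin{proof}
By Lemma \ref{lem:amalg}, the set $\{s'\rest\delta\mid s'\leq s,\ s'\in E\}$ is dense below $s\rest\delta$ in $\PP_\delta$. It belongs to $N$, so $g_0$ meets it, and part \ref{item:lift_dense} follows by elementarity. In part \ref{item:lift_filter}, $g\cap\PP_\delta$ is an $N$-generic filter for $\PP_\delta$ which is contained in $g_0$, and so it equals $g_0$.
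\end{proof}

\subsection{Condensation in the extension}\label{sec:W}

Let $G$ be $\PP$-generic over $V$. Taking unions over $G$ gives $\rho:[\kappa]^2\to\om_1$, clubs $C_\xi\sub\om_1$ for $\xi<\kappa$, and fans $D_\alpha$ for $\alpha<\om_1$. These satisfy clause \ref{item:follow} of Definition \ref{dfn:P}. Each $x_{\xi\alpha}$ is countable and $\xi=\bigcup_{\alpha<\om_1}x_{\xi\alpha}$. So by Lemma \ref{lem:cc}, $\kappa=\om_2^{V[G]}$.

The filter can be recovered from these objects. For $p\in\PP$,
\begin{equation}\label{eqn:G}
p\in G\iff(\om_1,\kappa,\rho,\vec C,\vec D)\text{ satisfies the clauses for being}\leq p.
\end{equation}
To see the implication from right to left, take $q\in G$ with $a^p\sub a^q$ and $\gamma^p\leq\gamma^q$, and note that $q\leq p$.

Let $D^*\sub\om_1$ code $\vec D$. Let $B\sub\kappa$ be the set of codes of the following tuples:
\[ \langle0,\xi\rangle\ \ (\xi\in Z),\quad\langle1,\eta,\xi,\rho(\eta,\xi)\rangle\ \ (\eta<\xi<\kappa),\quad\langle2,\xi,\beta\rangle\ \ (\beta\in C_\xi),\quad\langle3,\beta\rangle\ \ (\beta\in D^*). \]
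Our final model is $W=L[B]$. It contains $H(\kappa)^V$ and $\PP$, and by (\ref{eqn:G}) it contains $G$. By Lemma \ref{lem:cc}, every subset of $\om_1$ in $V[G]$ has a $\PP_\delta$-name in $H(\kappa)^V$, for some $\delta<\kappa$. Therefore
\begin{equation}\label{eqn:H}
H(\om_2)^W=H(\om_2)^{V[G]}\sub\bigcup_{\delta<\kappa}V[G_\delta].
\end{equation}

\begin{lem}\label{lem:W_cond}
$W$ satisfies $\Cond$.
\end{lem}
\begin{proof}
Let $A\sub\lambda$ be in $W$, and let $\theta$ be a large regular cardinal. In any generic extension of $W$, let $Y\elem(L_\theta[B],{\in},B)$ with $A,\lambda,\kappa,B\in Y$. It suffices to show that $A_{Y\cap\lambda}\in W$, for then the Skolem functions of this structure witness condensation for $A$. The collapse of $Y$ is $L_{\bar\theta}[\bar B]$ for some $\bar\theta$, where $\bar B=B_{Y\cap\kappa}$, and it contains $A_{Y\cap\lambda}$. So we need only see that $\bar B\in W$.

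By elementarity, $\alpha=Y\cap\om_1^W$ is a limit ordinal. If $\alpha=\om_1^W$, then $Y\cap\kappa$ is an ordinal, because $\kappa=\om_2^W$. In this case $\bar B$ is an initial segment of $B$.

Suppose that $\alpha<\om_1^W$, and let $\xi\in Y\cap\kappa$. Since $C_\xi\in Y$ is club, $\alpha\in C_\xi$. We claim that
\[ x_{\xi\alpha}=Y\cap\xi. \]
If $\eta\in Y\cap\xi$ then $\rho(\eta,\xi)\in Y$, so $\rho(\eta,\xi)<\alpha$. Conversely, $x_{\xi\alpha}=\bigcup_{\beta<\alpha}x_{\xi\beta}$. Each of these sets $x_{\xi\beta}$ belongs to $Y$ and is countable in $L_\theta[B]$, so it is contained in $Y$.

So every proper restriction of $\tp_\alpha(Y\cap\kappa)$ follows $D_\alpha$. By Lemma \ref{lem:fan}, the whole pattern follows $D_\alpha$, and therefore lies in $W$. Now $\rho$ takes values below $\alpha$ on $Y$, and the collapse fixes the ordinals below $\alpha$ and commutes with G\"odel pairing. So $\bar B$ can be read off from this pattern and $D^*\cap\alpha$. Thus $\bar B\in W$.
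\end{proof}

\subsection{Splitting}\label{sec:splitting}

The next lemma is the reason for allowing fans to be uncountable. It is important that the name $\dot S$ need not belong to $N$.

\begin{lem}\label{lem:split}
Let $\om_1\leq\delta<\kappa$.
\begin{enumerate}
\item\label{item:new} $\PP$ forces that the function $\eta\mapsto\rho(\eta,\delta)$, with domain $\om_1$, is not in $V[G_\delta]$.
\item\label{item:avoid} Suppose $p$ forces that $\dot y$ is a set of ordinals not in $V[G_\delta]$. Let $N$ be suitable, with $\delta,p,\dot y\in N$. Let $\dot S$ be a $\PP_\delta$-name for a countable set. Then there is an $(N,\PP)$-generic $s\leq p$ which forces $\dot y\cap N\notin\dot S$.
\end{enumerate}
\end{lem}
\begin{proof}
Part \ref{item:new}: Let $\dot f$ be a $\PP_\delta$-name for a function from $\om_1$ to $\om_1$, and let $p\in\PP$ with $\delta\in a^p$. Pick $\eta\in\om_1\cut a^p$. Choose $r\leq p\rest\delta$ in $\PP_\delta$ which decides $\dot f(\eta)$ and has $\eta\in a^r$. Apply Lemma \ref{lem:amalg} with some $\nu$ different from the value decided. The resulting condition forces $\rho(\eta,\delta)\neq\dot f(\eta)$.

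Part \ref{item:avoid}: Let $\dot w\in N$ name the set of codes of pairs $\langle\eta,\rho(\eta,\delta)\rangle$ with $\eta<\om_1$. Let $g_0$ be an $N$-generic filter for $\PP_\delta$ containing $p\rest\delta$, and let $Q$ be as in Lemma \ref{lem:lift}. Say that two conditions \emph{disagree about} a name $\dot z$ iff, for some ordinal $\zeta$, they decide ``$\zeta\in\dot z$'' in opposite ways. If the conditions and the name are in $N$, then there is such a $\zeta$ in $N$.

\begin{clm}\label{clm:disagree}
Let $\dot z$ be $\dot y$ or $\dot w$. Then any $s,s'\in Q$ below $p$ have respective extensions in $Q$ which disagree about $\dot z$.
\end{clm}
\begin{proof}
Let $E$ be the set of $r\in\PP_\delta$ for which there are $s_0,s_1\leq s$ which disagree about $\dot z$, with $r\leq s_0\rest\delta$ and $r\leq s_1\rest\delta$. Then $E$ is dense below $s\rest\delta$. For suppose that $r\leq s\rest\delta$ has no extension in $E$. By Lemma \ref{lem:amalg}, there is a generic $G$ containing $r$ and $s$. But then
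\[ \dot z^G=\{\zeta\mid\exists s_0\leq s\ [\,s_0\rest\delta\in G_\delta\text{ and }s_0\Vdash\zeta\in\dot z\,]\}\in V[G_\delta], \]
contrary to the hypothesis or to part \ref{item:new}.

So $g_0$ meets $E$. This gives $s_0,s_1\leq s$ in $Q$ which decide ``$\zeta\in\dot z$'' in opposite ways, for some $\zeta\in N$. By Lemma \ref{lem:lift}, extend $s'$ within $Q$ to decide the same statement. This extension disagrees with $s_0$ or with $s_1$.
\end{proof}

List the dense open subsets of $\PP$ in $N$ as $\langle E_n\rangle_{n<\om}$. Using the claim twice and then Lemma \ref{lem:lift} at each step, choose $s_\tau\in Q$ for $\tau\in2^{<\om}$ as follows. We have $s_\emptyset=p$. The conditions $s_{\tau\conc0},s_{\tau\conc1}$ extend $s_\tau$, lie in $E_{|\tau|}$, and disagree about both $\dot y$ and $\dot w$. For $x\in2^\om$, let $g_x$ be the $N$-generic filter generated by $\{s_{x\rest n}\mid n<\om\}$. Then $g_x\cap\PP_\delta=g_0$. Each $g_x$ decides a value $y_x$ for $\dot y\cap N$, and these values are pairwise distinct.

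Let $\alpha=N\cap\om_1$ and $\sigma=\ot(N\cap\delta)$. The patterns $t_{g_x}$ all have the same restriction to $\sigma$, as this is determined by $g_0$. Their restrictions to $\sigma+1$ are pairwise distinct, since these record $\rho^{g_x}(\eta,\delta)$ for all $\eta<\alpha$. So if $X\sub2^\om$ has size $\om_1$, then
\[ D=\{t_{g_x}\mid x\in X\} \]
is an $\alpha$-fan. For $x\in X$ let $q_x=q(g_x,D)$. The restriction $q=q_x\rest\delta$ depends only on $g_0$ and $D$, and so is the same for all $x\in X$.

Since $\PP_\delta$ preserves $\om_1$, there are $r\leq q$ in $\PP_\delta$ and $x\in X$ such that $r$ forces $y_x\notin\dot S$. By Lemma \ref{lem:amalg}, $r$ and $q_x$ have a common extension $s$, which is as required.
\end{proof}

\begin{cor}\label{cor:guess}
Let $\om_1\leq\delta<\kappa$, and let $\langle S_\alpha\rangle_{\alpha<\om_1}\in V[G_\delta]$ be a sequence of countable sets. Suppose that, in $V[G]$, $y\sub\om_1$ and $y\cap\alpha\in S_\alpha$ for club many $\alpha$. Then $y\in V[G_\delta]$.
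\end{cor}
\begin{proof}
Otherwise some $p$ forces that $\dot y$ is a counterexample, as witnessed by a club $\dot E$. Here we take $\PP_\delta$-names $\dot S_\alpha$ for the countable sets. Let $N$ be a suitable model containing these objects, and $\alpha=N\cap\om_1$. Lemma \ref{lem:split} gives an $(N,\PP)$-generic $s\leq p$ forcing $\dot y\cap\alpha\notin\dot S_\alpha$. But every such $s$ forces $\alpha\in\dot E$, a contradiction.
\end{proof}

\subsection{Chang's Conjecture}\label{sec:chang}

We next make use of patterns of length $\om_1$. Recall that $\kappa$ is \emph{$\om_1$-Erd\H{o}s} iff it is inaccessible and has the following property. For every club $C\sub\kappa$ and every $k:[C]^{<\om}\to\kappa$ with $k(u)<\min(u)$ for nonempty $u$, there is $I\sub C$ of ordertype $\om_1$ such that $k$ is constant on each $[I]^n$. The least $\kappa$ with $\kappa\to(\om_1)^{<\om}_2$ is $\om_1$-Erd\H{o}s; see \cite{baum_ineff}.

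\begin{lem}\label{lem:CC}
If $\kappa$ is $\om_1$-Erd\H{o}s then $\PP$ forces Chang's Conjecture.
\end{lem}
\begin{proof}
Let $p$ force $\dot f:\kappa^{<\om}\to\kappa$. Let $\mathfrak A=(H(\chi),{\in},<^*,\kappa,Z,\PP,p,\dot f)$, where $<^*$ wellorders $H(\chi)$. For $J\sub\kappa$ let $N_J$ be the Skolem hull of $J$ in $\mathfrak A$. Let $e:\kappa\to V_\kappa$ be the $<^*$-least bijection. Let $C$ be the club of strong limit cardinals $\delta\in(\om_1,\kappa)$ such that $e[\delta]=V_\delta$ and $N_\delta\cap\kappa=\delta$. The first two claims are standard.

\begin{clm}\label{clm:indisc}
There is a set $I\sub C$ of inaccessible cardinals, of ordertype $\om_1$, such that for each $\delta\in I$, the set $I\cut\delta$ is indiscernible in $\mathfrak A$ over parameters from $\delta$.
\end{clm}
\begin{proof}
Let $u,v\in[C]^n$ with $n>0$ and $\max(u)<\min(v)$. If some formula with parameters below $\min(u)$ distinguishes $u$ from $v$, let $k(u\cup v)$ be the successor of the least code for such a formula and parameters. Let $k$ be $0$ in all other cases. Take a homogeneous $I$ of ordertype $\om_1$. One formula cannot distinguish three tuples pairwise, so $k$ is $0$ on $I$. Any two tuples from $I\cut\delta$ can be compared with a third one lying above both, and indiscernibility follows.

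Suppose that $\delta\in I$ is singular, and let $\delta<\delta'\in I$. By indiscernibility, $\cof(\delta)=\cof(\delta')$, and the $<^*$-least cofinal maps from this ordinal into $\delta$ and $\delta'$ take the same values. This is absurd.
\end{proof}

For $i<\om_1$, let $J_i$ consist of the first $\om\cdot(1+i)$ elements of $I$. A \emph{stem} is a countable subset of $I$, of limit ordertype, having $J_0$ as an initial segment.

\begin{clm}\label{clm:end}
Let $J,K$ be stems, with $J$ a proper initial segment of $K$. Let $\delta=\min(K\cut J)$. Then $N_K\cap V_\delta=N_J\cap V_\kappa$.
\end{clm}
\begin{proof}
Using $e$, it is enough to consider ordinals. We have $N_J\cap\kappa\sub\delta$, since $J\sub\delta\in C$. Conversely, let $\xi=\tau(u,v)<\delta$, where $\tau$ is a Skolem term, $u\sub J$ and $v\sub K\cut J$. We may assume that $\min(v)=\delta$. Choose $v'\sub J$ above $u$, of the same size as $v$. By Claim \ref{clm:indisc}, $\xi'=\tau(u,v')$ is an ordinal below $\min(v')$. By the same claim, now with parameter $\xi'$, we get $\tau(u,v)=\xi'$. So $\xi\in N_J$.
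\end{proof}

In particular, $\alpha=N_J\cap\om_1$ is the same for all stems $J$.

\begin{clm}
There is an increasing sequence $\langle g_i\rangle_{i<\om_1}$ such that $p\in g_0$ and each $g_i$ is an $N_{J_i}$-generic filter.
\end{clm}
\begin{proof}
Choose any suitable $g_0$, and take unions at limits. Given $g_i$, let $\delta=\min(J_{i+1}\cut J_i)$. Since $\PP_\delta=\PP\cap V_\delta$, Claim \ref{clm:end} gives $\PP_\delta\cap N_{J_{i+1}}=\PP\cap N_{J_i}$. Let $E\in N_{J_{i+1}}$ be a maximal antichain of $\PP_\delta$. By Lemma \ref{lem:cc}, $E\in V_\delta$, so $E\in N_{J_i}$. Also $E$ is maximal in $\PP$, so $g_i$ meets $E$. Thus $g_i$ is an $N_{J_{i+1}}$-generic filter for $\PP_\delta$, and Lemma \ref{lem:lift} provides $g_{i+1}$.
\end{proof}

By Claim \ref{clm:end}, $t_{g_i}$ is a proper restriction of $t_{g_j}$ whenever $i<j$. The union $t$ of these patterns is an $\alpha$-pattern of length $\om_1$. Let $D=\{t\}$.

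Let $J$ be a stem of ordertype $\om\cdot(1+i)$. The order isomorphism from $J_i$ to $J$ induces an isomorphism $\pi_J:N_{J_i}\to N_J$, which fixes $\PP$, $Z$ and the ordinals below $\alpha$. So $g_J=\pi_J[g_i]$ is an $N_J$-generic filter, and $t_{g_J}=t_{g_i}$. We can therefore define $q_J=q(g_J,D)$. If $J,K,\delta$ are as in Claim \ref{clm:end}, then $\pi_J\sub\pi_K$ and $g_J\sub g_K$, so
\begin{equation}\label{eqn:cohere}
q_K\rest\delta=q_J.
\end{equation}

Now let $G$ be generic with $q_{J_0}\in G$; note that $q_{J_0}\leq p$. In $V[G]$ we build stems $\langle K_i\rangle_{i<\om_1}$, each a proper initial segment of the later ones, such that $q_{K_i}\in G$. Let $K_0=J_0$.

For the successor step, let $\delta^*=\sup(I)$. All the conditions $q_J$ are in $\PP_{\delta^*}$. Fix a stem $J$, and let $r\leq q_J$ be in $\PP_{\delta^*}$. As $\cof(\delta^*)=\om_1$, there is a stem $K$, having $J$ as a proper initial segment, such that $a^r\sub\min(K\cut J)$. By (\ref{eqn:cohere}) and Lemma \ref{lem:amalg}, $r$ is compatible with $q_K$ in $\PP_{\delta^*}$. So by genericity, if $q_J\in G$ then $q_K\in G$ for some such $K$.

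At a limit $i$, let $K_i=\bigcup_{j<i}K_j$. This is a countable set of ordinals, so it is a stem in $V$. For each $\xi\in N_{K_i}\cap\kappa$, by (\ref{eqn:cohere}), $q_{K_i}\rest(\xi+1)=q_{K_j}\rest(\xi+1)$ for some $j<i$. So $q_{K_i}\in G$ by (\ref{eqn:G}).

Let $X=\bigcup_{i<\om_1}(N_{K_i}\cap\kappa)$. Then $|X|=\om_1$ and $X\cap\om_1=\alpha$. Each $q_{K_i}$ is $(N_{K_i},\PP)$-generic, so $X$ is closed under $\dot f^G$.
\end{proof}

\subsection{Condensation without strong condensation}

We need one more well-known fact, whose proof is the usual one for $L$.

\begin{lem}\label{lem:strong_diamond}
Strong condensation for $H(\om_2)$ implies $\diamondsuit^*_{\om_1}$.
\end{lem}
\begin{proof}
Let $F$ be a witness. By collapsing countable hulls, we see that every hereditarily countable set lies in $F[\om_1]$. So for $0<\alpha<\om_1$ there is $f(\alpha)<\om_1$ such that $F(f(\alpha))$ maps $\om$ onto $\alpha$. Let $\A_\alpha=F[f(\alpha)]\cap\pow(\alpha)$.

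Given $A\sub\om_1$, club many $\alpha$ have the form $X\cap\om_1$ for some countable $X\elem(H(\om_2),{\in},F)$ with $A\in X$. Such an $X$ collapses to some $F[\beta]$, which contains $A\cap\alpha$ but no map from $\om$ onto $\alpha$. So $\beta\leq f(\alpha)$ and $A\cap\alpha\in\A_\alpha$.
\end{proof}

We can now assemble the main result.

\begin{tm}\label{tm:main}
Let $\kappa$ be a regular uncountable cardinal such that $\kappa^{<\kappa}=\kappa$ and $|\delta|^{\om_1}<\kappa$ for all $\delta<\kappa$. Then some set-generic extension has an inner model $W$ of $\ZFC+\Cond$, with $\om_1^W=\om_1$ and $\om_2^W=\kappa$, such that:
\begin{enumerate}
\item\label{item:main_diamond} In $W$, both $\diamondsuit^*_{\om_1}$ and strong condensation for $H(\om_2)$ fail.
\item\label{item:main_kurepa} If $\kappa$ is inaccessible, then $W$ has no Kurepa tree.
\item\label{item:main_square} If $\kappa$ is Mahlo, then $\square_{\om_1}$ fails in $W$.
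\item\label{item:main_CC} If $\kappa$ is $\om_1$-Erd\H{o}s, then Chang's Conjecture holds in $W$.
\end{enumerate}
\end{tm}
\begin{proof}
Let $G$ and $W$ be as in \S\ref{sec:W}. By Lemma \ref{lem:W_cond}, $W$ satisfies $\Cond$. By (\ref{eqn:H}), a $\diamondsuit^*_{\om_1}$-sequence, Kurepa tree or $\square_{\om_1}$-sequence of $W$ remains one in $V[G]$. Likewise, any witness $X$ to an instance of Chang's Conjecture in $V[G]$ belongs to $W$. So, given Lemma \ref{lem:strong_diamond}, it suffices to verify the combinatorial statements in $V[G]$.

Part \ref{item:main_diamond}: By (\ref{eqn:H}), a $\diamondsuit^*_{\om_1}$-sequence would lie in $V[G_\delta]$ for some $\delta\in[\om_1,\kappa)$. By Corollary \ref{cor:guess}, every subset of $\om_1$ would then lie in $V[G_\delta]$. This contradicts Lemma \ref{lem:split}(\ref{item:new}).

Part \ref{item:main_kurepa}: A Kurepa tree gives a family $\mathcal F\sub\pow(\om_1)$ of size $\kappa$ such that each $S_\alpha=\{y\cap\alpha\mid y\in\mathcal F\}$ is countable. Fix $\delta\in[\om_1,\kappa)$ with $\langle S_\alpha\rangle_{\alpha<\om_1}\in V[G_\delta]$. By Corollary \ref{cor:guess}, $\mathcal F\sub V[G_\delta]$. But $\kappa$ is inaccessible, so $V[G_\delta]$ has fewer than $\kappa$ subsets of $\om_1$.

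Part \ref{item:main_square}: Suppose that $p$ forces $\langle\dot c_\varepsilon\rangle_{\varepsilon<\kappa}$ to be a $\square_{\om_1}$-sequence, where the $\dot c_\varepsilon$ are nice names. By Lemma \ref{lem:cc} and Mahloness, there is an inaccessible $\delta<\kappa$ such that $\dot c_\varepsilon$ is a $\PP_\delta$-name for all $\varepsilon<\delta$. By the same lemma, $\delta$ is regular in $V[G_\delta]$. So $p$ forces $\dot c_\delta\notin V[G_\delta]$.

Let $N$ be a suitable model containing these objects, and let $\varepsilon=\sup(N\cap\delta)<\delta$. Every $(N,\PP)$-generic $s\leq p$ forces that $\varepsilon$ is a limit point of $\dot c_\delta$, and hence that $\dot c_\delta\cap N=\dot c_\varepsilon\cap N$. This contradicts Lemma \ref{lem:split}(\ref{item:avoid}), applied to a name for $\{\dot c_\varepsilon\cap N\}$.

Part \ref{item:main_CC} is Lemma \ref{lem:CC}.
\end{proof}

\begin{cor}
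If $\ZFC$ is consistent, then $\ZFC+\Cond$ proves neither $\diamondsuit^*_{\om_1}$ nor strong condensation for $H(\om_2)$. Moreover, over $\ZFC$:
\begin{enumerate}[label=--]
\item ``$\Cond$ holds and there is no Kurepa tree'' is equiconsistent with the existence of an inaccessible cardinal, and
\item ``$\Cond$ and Chang's Conjecture hold'' is equiconsistent with the existence of an $\om_1$-Erd\H{o}s cardinal.
\end{enumerate}
\end{cor}
\begin{proof}
For the first statement, apply Theorem \ref{tm:main} in $L$ with $\kappa=\om_3^L$. The equiconsistencies follow from the theorem and \ref{F:lower}.
\end{proof}

\begin{rem}
The consistency of $\Cond+\neg\square_{\om_1}$ on its own is already a consequence of \cite{wu}. We included part \ref{item:main_square} because it shows that the bounds in Corollary \ref{cor:square} are sharp in a single model. Apply Theorem \ref{tm:main} in $L$ to a Mahlo cardinal. The resulting model satisfies $\Cond$ and has no $0^\#$. In it, $\om_1$ is the only successor cardinal at which $\diamondsuit^*$ fails, and the only uncountable cardinal $\mu$ for which $\square_\mu$ fails.
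\end{rem}

\end{document}
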